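\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\jmp}[1]{[\![#1]\!]}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Exponential stability with interface damping]{A criterion for exponential stability of Maxwell's equations with damping on flat interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when resistive sheets make the electromagnetic energy in a perfectly conducting cuboid decay exponentially. The sheets are planes that close up when continued by mirror reflection at the walls. We prove that the semigroup is exponentially stable if and only if the linear reflections associated with the sheets and the walls generate a dense subgroup of $O(3)$. Otherwise it has norm one at all times. The side lengths, the positions of the sheets and the bounded, uniformly positive conductivity are arbitrary. For example, the surface of the inscribed tetrahedron stabilizes every cuboid except those of the shapes $1:\sqrt2:\sqrt2$ and $1:\varphi:\varphi^2$, where $\varphi$ is the golden ratio, although it meets every ray in these two cases as well. Under the same condition, sheets with a Drude conductivity give decay of order $t^{-1/2}$.
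\end{abstract}

\maketitle

\section{Introduction}

When waves lose energy in an open region or at the boundary, uniform decay is governed by the rays of geometric optics. A lossy interface inside a cavity behaves differently, because two waves arriving from opposite sides may cancel on it. In this paper we find the exact condition under which closed systems of flat interfaces in a cuboid produce exponential decay.

Let $Q=(0,a_1)\times(0,a_2)\times(0,a_3)$ with arbitrary $a_i>0$. A plane section of $Q$ can be continued by mirror reflection wherever it meets a wall. The surfaces that close up after finitely many reflections are
\[
F(k,c)=\Bigl\{x\in Q \Bigm| \pm\frac{k_1x_1}{a_1}\pm\frac{k_2x_2}{a_2}\pm\frac{k_3x_3}{a_3}\in c+2\Z\ \text{ for some choice of signs}\Bigr\},
\]
where $k\in\Z^3$ has coprime entries and $c\in\R$. Our interface $F$ is any finite union of nonempty sets of this form. For $k=(1,0,0)$ one gets a single plane parallel to a wall. For $k=(1,1,1)$ and $c=0$ one gets the surface of the \emph{inscribed tetrahedron}, whose vertices are $0$, $(a_1,a_2,0)$, $(a_1,0,a_3)$ and $(0,a_2,a_3)$.

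Permittivity and permeability are constant throughout, and we scale them to $1$. With the unit normals $n$ of $F$ and $\nu$ of $\partial Q$, the equations read
\begin{equation}\label{eq:pde}
\begin{aligned}
&\partial_tE=\curl H,\quad \partial_tH=-\curl E &&\text{in } Q\setminus F,\\
&\jmp{E\times n}=0,\quad \jmp{H\times n}=-\sigma E_\parallel &&\text{on } F,\\
&E\times\nu=0 &&\text{on }\partial Q.
\end{aligned}
\end{equation}
Here $\jmp{\cdot}$ is the jump in the direction $n$, $E_\parallel$ is the tangential component, and $\sigma\in L^\infty(F)$ satisfies $\sigma\ge\sigma_0>0$.

Let $S_1,S_2,S_3$ be the reflections in the coordinate planes. The \emph{reflection group of $F$} is the subgroup $\Gamma\subset O(3)$ generated by the $S_i$ and by the maps $\xi\mapsto\xi-2(\xi\cdot n)n$, where $n$ runs through the normals of $F$.

\subsection*{Physical relevance}
The jump condition describes a very thin resistive film, such as a graphene layer at low frequency. The film does not affect a field whose tangential electric component has a node on it. This raises the question whether films alone can absorb all frequencies at a uniform rate, and how they must then be placed. At higher frequencies one replaces Ohm's law by the Drude law, which we also treat.

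\subsection*{Literature review}
Our starting point is the work of D\"orner, Nicaise and Schnaubelt \cite{DNS} on a single interface parallel to a wall, with possibly different materials on its two sides. They prove well-posedness and regularity, and split the semigroup into a unitary and a strongly stable part. They also compute the undamped modes for non-refracting materials and an irrational interface position. They give no decay rate. For damping at the boundary, exponential decay is classical. See \cite{ELN,Phu} for Maxwell's equations and \cite{BLR} for the geometric control condition.

The closest other results known to us concern scalar waves. Jaffard, Tucsnak and Zuazua \cite{JTZ} damp a membrane along an interior curve. They prove generic strong stability and show that the decay is not uniform in strictly convex domains. For a string damped at one point, uniform decay is possible under mixed boundary conditions \cite{AHT}. Galkowski and L\'eautaud \cite{GL} control waves from a hypersurface that all rays cross transversally, but they use both Cauchy data, whereas a resistive sheet sees only one. Uniform lower bounds for one trace of toral eigenfunctions were proved by Bourgain and Rudnick \cite{BR} in dimensions two and three, for hypersurfaces with nonvanishing curvature. We know of no published example of an interior interface that stabilizes Maxwell's equations exponentially.

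\subsection*{Contributions, challenges and methods}
Our main result, Theorem~\ref{thm:main}, says that \eqref{eq:pde} is exponentially stable if and only if $\Gamma$ is dense in $O(3)$. The criterion depends only on the directions of the sheets, and it cannot be replaced by the geometric control condition.

The mechanism is as follows. A plane wave escapes the damping only if every sheet pairs it with its mirror image, and all these waves must fit into the cavity. A slowly decaying field therefore produces a $\Gamma$-invariant mean on frequency space that is concentrated near a lattice. There are two difficulties.

First, waves glancing along a sheet have unbounded traces, and several sheets may be glancing at once. We handle them by an energy flux identity for Fourier multipliers adapted to all glancing sheets.

Second, we must exclude the invariant mean. Statements of this type go back to Margulis \cite{Mar}. For matrices with algebraic entries one can use the spectral gap theorem of Bourgain and Gamburd \cite{BG}, see also \cite{LV}. Such a gap is not known for general dense groups, cf.\ \cite{PS}, so we give a direct argument that covers all side lengths. It uses a recurrence argument in the manner of Furstenberg \cite{Fur} and the almost laws of Thom \cite{Tho}. The idea of taking the trace of an almost law to obtain a small nonzero element of a trace ring is due to Chen, Hurtado and Lee \cite{CHL}.

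\subsection*{Outline}
Section~\ref{sec:wp} treats well-posedness and unfolds the problem to a torus. Section~\ref{sec:stab} states the results and reduces them to one time-harmonic estimate. Section~\ref{sec:hf} shows that a failure of this estimate yields an invariant mean, and Section~\ref{sec:means} shows that no such mean exists.

\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$ on a three-dimensional domain, and $\|\cdot\|_P$ for the $L^2$-norm on a surface $P$. The electric part of a field $v$ with six components is $v^E$. Constants in $\lesssim$ and $O(\cdot)$ never depend on the frequency or on the fields. A \emph{mean} on a Borel subset of $\R^3$ is a positive linear functional $\fm$ on the bounded Borel functions with $\fm(1)=1$.

\section{Well-posedness}\label{sec:wp}

\subsection*{The Maxwell operator}
As in \cite{DNS}, the state space admits surface charges on $F$. We set
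\begin{align*}
\cH&=\{(E,H)\in L^2(Q)^6\mid \Div E=0\text{ in }Q\setminus F,\ \Div H=0\text{ in }Q,\ H\cdot\nu=0\},\\
V&=\{E\in H_0(\curl,Q)\mid E_\parallel\in L^2(F)^3\}.
\end{align*}
For $G,H\in L^2(Q)^3$ and a tangential field $J\in L^2(F)^3$, the equation $\curl H-J\delta_F=G$ means
\begin{equation}\label{eq:weak}
(H,\curl\phi)-\int_FJ\cdot\overline{\phi_\parallel}=(G,\phi)\qquad\text{for all }\phi\in V.
\end{equation}
The Maxwell operator is
\[
M(E,H)=(\curl H-\sigma E_\parallel\delta_F,\,-\curl E).
\]
Its domain consists of those $(E,H)\in\cH$ with $E\in V$ for which the first component exists in $L^2(Q)^3$ in this sense.

\begin{lem}\label{lem:wp}
The operator $M$ generates a contraction semigroup on $\cH$, and $\operatorname{Re}(Mu,u)=-\int_F\sigma|E_\parallel|^2$ for $u=(E,H)\in D(M)$.
\end{lem}
\begin{proof}
Taking $\phi=E$ in \eqref{eq:weak} gives the identity. Taking gradients of functions in $C_c^\infty(Q\setminus F)$ shows that $M$ maps into $\cH$. For $(f_1,f_2)\in\cH$, the Lax--Milgram lemma yields $E\in V$ with
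\[
(E,\phi)+(\curl E,\curl\phi)+\int_F\sigma E_\parallel\cdot\overline{\phi_\parallel}=(f_1,\phi)+(f_2,\curl\phi),\qquad\phi\in V.
\]
Then $u=(E,f_2-\curl E)$ lies in $D(M)$ and solves $(1-M)u=(f_1,f_2)$. The Lumer--Phillips theorem concludes the proof.
\end{proof}

\subsection*{Unfolding}
Let $L=2a_1\Z\times2a_2\Z\times2a_3\Z$, $\T=\R^3/L$ and $L^*=\{\xi\mid\xi\cdot L\subset2\pi\Z\}$. We extend fields from $Q$ to $\T$ by
\begin{equation}\label{eq:sym}
E(S_ix)=-S_iE(x),\qquad H(S_ix)=S_iH(x),
\end{equation}
and we extend currents like $E$. The interface unfolds to a finite family $\cP$ of closed planes
\[
P=\{x\in\T\mid\kappa\cdot(x-x_P)\in2\pi\Z\},
\]
where $\kappa=\kappa_P\in L^*$ is primitive. We put $n=n_P=\kappa/|\kappa|$. We write $R_P$ for the linear reflection with normal $n$, and $\xi'$ for the projection of $\xi$ onto $n^\perp$. The $S_i$ and the $R_P$ generate $\Gamma$.

The extension of $E\in V$ lies in $H(\curl,\T)$. Its tangential trace on $P$ belongs to $L^2(P)$, since no nonzero element of $H^{-1/2}(P)$ is supported on finitely many lines. By symmetrizing test functions, we see that \eqref{eq:weak} holds on $\T$ in the sense of distributions. Moreover, $\Div H=0$ on $\T$ for $(E,H)\in\cH$.

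We give $\T$ and the parallel planes $P_s=P+s\kappa/|\kappa|^2$, $s\in\R/2\pi\Z$, their normalized measures. The characters of $P$ are indexed by the cosets $\ell\in L^*/\Z\kappa$, which we call \emph{$P$-lines}. A $P$-line is determined by the common projection $\xi'$ of its points. For a trigonometric polynomial $v$ we have
\begin{equation}\label{eq:trace}
\|v\|_{P_s}^2=\sum_\ell|v_\ell(s)|^2,\qquad v_\ell(s)=\sum_{\xi\in\ell}\hat v(\xi)e^{i\xi\cdot(x_P+s\kappa/|\kappa|^2)},
\end{equation}
and we abbreviate $v_\ell=v_\ell(0)$. The same formula holds for the tangential trace of $E\in H(\curl,\T)$. In that case the sums over $\ell$ converge absolutely, because
\begin{equation}\label{eq:curl}
|\xi\cdot n|\,|\hat E_\parallel(\xi)|\le|\xi\times\hat E(\xi)|+|\xi'|\,|\hat E(\xi)|.
\end{equation}
For $J\in L^2(P)$, the modulus of $\widehat{J\delta_P}$ is constant on each $P$-line, and the squares of these constants add up to $\|J\|_P^2$.

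Finally, let $D=-i\nabla$ and $A(\xi)(E,H)=(-\xi\times H,\xi\times E)$, so that $A(D)(E,H)=i(\curl H,-\curl E)$. The matrix $A(\xi)$ is real and symmetric, with eigenvalues $0$ and $\pm|\xi|$.

\section{Stability}\label{sec:stab}

\begin{thm}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}[label=\normalfont(\alph*)]
\item There are $C,\gamma>0$ with $\|e^{tM}\|\le Ce^{-\gamma t}$ for all $t\ge0$.
\item The group $\Gamma$ is dense in $O(3)$.
\item There is $C>0$ such that
\begin{equation}\label{eq:est}
\|u\|\le C\bigl(\|f\|+\|J\|_F+\|E_\parallel\|_F\bigr)
\end{equation}
whenever $\omega\in\R$, $u=(E,H)\in\cH$ with $E\in V$, $f\in L^2(Q)^6$ and a tangential field $J\in L^2(F)^3$ satisfy
\begin{equation}\label{eq:harm}
(\curl H-J\delta_F,\,-\curl E)+i\omega u=f.
\end{equation}
\end{enumerate}
If they fail, then $\|e^{tM}\|=1$ for all $t\ge0$.
\end{thm}

Condition (b) is easy to check. A proper closed subgroup of $O(3)$ that contains a reflection is finite or leaves a line invariant. A line that is invariant under all $S_i$ is a coordinate axis. By the classification of finite reflection groups, (b) therefore fails in exactly two situations.
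\begin{enumerate}[label=(\roman*)]
\item There is a coordinate axis to which every normal of $F$ is parallel or orthogonal.
\item $\Gamma$ is the full symmetry group of a cube or of an icosahedron, in some position.
\end{enumerate}
In both cases $\Gamma$ is virtually abelian. The single interface of \cite{DNS} falls under (i).

\begin{cor}\label{cor:tet}
Let $F$ be the surface of the inscribed tetrahedron and $\varphi=(1+\sqrt5)/2$. Then \eqref{eq:pde} is exponentially stable if and only if $a_1:a_2:a_3$ is, in any order, different from $1:\sqrt2:\sqrt2$ and from $1:\varphi:\varphi^2$.
\end{cor}
\begin{proof}
The normals $n$ are proportional to $(\pm1/a_1,\pm1/a_2,\pm1/a_3)$, so (i) does not occur. In case (ii), the possible angles between two mirrors give $4n_i^2\in\{1,2,\varphi^2,\varphi^{-2}\}$. These three numbers add up to $4$. Hence they are $(1,1,2)$ or $(1,\varphi^2,\varphi^{-2})$ up to order, which gives the two shapes. Conversely, for these values $e_1,e_2,e_3,n$ are normals of mirrors of a cube, respectively of an icosahedron, so $\Gamma$ is finite.
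\end{proof}

In every cuboid, each ray crosses the tetrahedron transversally within a fixed time, since the unfolded planes are periodic and their normals span $\R^3$. So this ray condition does not decide stability.

Estimate \eqref{eq:est} involves no relation between $J$ and $E_\parallel$, and hence applies to other surface laws. For the Drude law with relaxation time $\tau_0>0$, let
\[
M_D(E,H,J)=\bigl(\curl H-J\delta_F,\,-\curl E,\,\tau_0^{-1}(\sigma E_\parallel-J)\bigr).
\]
It acts on the product of $\cH$ with the tangential $L^2$-fields on $F$, where the squared norm is $\|u\|^2+\int_F\tau_0\sigma^{-1}|J|^2$. Its domain is given by $E\in V$ and $\curl H-J\delta_F\in L^2(Q)^3$.

\begin{cor}\label{cor:drude}
If $\Gamma$ is dense, then $\|e^{tM_D}U_0\|\lesssim t^{-1/2}\|U_0\|_{D(M_D)}$ for $t\ge1$ and $U_0\in D(M_D)$.
\end{cor}

In the rest of this section we prove (c)$\Rightarrow$(a), Corollary~\ref{cor:drude} and (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) follows from Propositions~\ref{prop:mean} and~\ref{prop:nomean} below.

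\subsection*{From the time-harmonic estimate to decay}
\begin{proof}[Proof of (c)$\Rightarrow$(a)]
Let $u\in D(M)$ and $f=(M+i\omega)u$. Lemma~\ref{lem:wp} gives $\sigma_0\|E_\parallel\|_F^2\le\|f\|\|u\|$. With $J=\sigma E_\parallel$, estimate \eqref{eq:est} yields $\|u\|\lesssim\|f\|$. Spectral points on $i\R$ would lie on the boundary of the spectrum, and so would be approximate eigenvalues. Hence the resolvent exists and is bounded on $i\R$. The Gearhart--Pr\"uss theorem \cite[Thm.~V.1.11]{EN} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:drude}]
We have $\operatorname{Re}(M_DU,U)=-\int_F\sigma^{-1}|J|^2$. After eliminating $J$, the proof of Lemma~\ref{lem:wp} shows that $M_D$ generates a contraction semigroup. If $(M_D+i\omega)U=g$, then $\|J\|_F^2\lesssim\|g\|\|U\|$ and $\|E_\parallel\|_F\lesssim(1+|\omega|)\|J\|_F+\|g\|$. Thus \eqref{eq:est} implies $\|U\|\lesssim(1+\omega^2)\|g\|$. As above, $i\R$ lies in the resolvent set. By the Borichev--Tomilov theorem \cite{BT}, the resolvent bound $O(\omega^2)$ gives the rate $t^{-1/2}$.
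\end{proof}

\subsection*{Quasimodes}
\begin{proof}[Proof that $\|e^{tM}\|=1$ if (b) fails]
In this case $\Gamma$ is amenable. Given $\varepsilon>0$, there is a finite set $\cF\subset\Gamma$ with $S_i\cF=\cF$ and $|R_P\cF\setminus\cF|\le\varepsilon^2|\cF|$ for all $P$. To obtain it, multiply a F{\o}lner set from the left by the finite group generated by the $S_i$. Choose unit vectors $e\perp\theta$ such that the points $g\theta$, $g\in\Gamma$, are distinct.

By Dirichlet's approximation theorem there is a sequence $\omega\to\infty$ along which, for every $g\in\cF$, there are $\xi_g\in L^*$ with
\[
\xi_g-\omega g\theta\to0,\qquad e^{i\xi_g\cdot x_P}\to1\quad(P\in\cP).
\]
Let $e_g$ be the projection of $\det(g)\,ge$ onto $\xi_g^\perp$, and set
\[
u=(E,H)=\sum_{g\in\cF}\Bigl(e_g,\frac{\xi_g}{|\xi_g|}\times e_g\Bigr)e^{i\xi_g\cdot x}.
\]
For large $\omega$ this field satisfies \eqref{eq:sym} and is divergence-free. Moreover, $\|u\|^2\to2|\cF|$ and $f:=(\curl H,-\curl E)+i\omega u\to0$.

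The projection of $L^*$ onto $n_P^\perp$ is discrete. So for large $\omega$, the points $\xi_g$ and $\xi_{g'}$ lie on the same $P$-line exactly if $g'\in\{g,R_Pg\}$. Since $\det R_P=-1$, the tangential electric traces of such a pair cancel in the limit. Only the unpaired terms remain, and hence $\|E_\parallel\|_F\lesssim\varepsilon\|u\|$ for large $\omega$.

Put $w=(1-i\omega-M)^{-1}u$ and $z=w-u=(M+i\omega)w$. Testing the difference of the equations for $w$ and $u$ with $z$ gives
\[
\|z\|^2=\operatorname{Re}(f,z)-\operatorname{Re}\int_F\sigma\,(z^E+E)_\parallel\cdot\overline{z^E_\parallel}\le\|f\|\|z\|+\frac14\int_F\sigma|E_\parallel|^2.
\]
For small $\varepsilon$ and large $\omega$ it follows that $\|z\|\lesssim\varepsilon\|w\|$. As $\|e^{tM}w-e^{-i\omega t}w\|\le t\|z\|$ and $\varepsilon$ is arbitrary, we obtain $\|e^{tM}\|=1$.
\end{proof}

\section{Slowly decaying fields}\label{sec:hf}

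\begin{prop}\label{prop:mean}
Assume that $\Gamma$ is dense and that statement (c) fails. Then there is a $\Gamma$-invariant mean $\fm$ on $\{|\xi|\ge1\}$ with $\fm(\dist(\cdot,L^*))=0$.
\end{prop}

The proof fills this section. There is a sequence of solutions of \eqref{eq:harm} with $\|u\|=1$ on $\T$ for which the right-hand side of \eqref{eq:est} tends to zero. We suppress the index and pass to subsequences freely. After complex conjugation, $\omega\ge0$. Absorbing constants into the data, we have on $\T$
\begin{gather}
(A(D)-\omega)u=h:=f+\sum_{P\in\cP}(J_P,0)\delta_P,\qquad\|f\|+\sum_P\|J_P\|_P\lesssim\eta,\label{eq:h}\\
\|E_\parallel\|_P\lesssim\eta\quad(P\in\cP),\label{eq:Epar}
\end{gather}
where the $J_P$ are tangential and $0<\eta\to0$.

\subsection*{Bounded frequencies}
\begin{lem}\label{lem:low}
We have $\omega\to\infty$.
\end{lem}
\begin{proof}
Suppose that $\omega$ converges along a subsequence. Then $\Div H=0$ and $\curl H$ is bounded in $H^{-3/4}(\T)$, so $H$ is bounded in $H^{1/4}(\T)$.

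Each component $Q'$ of $Q\setminus F$ is a convex polyhedron. There $E$ is divergence-free, $\curl E$ is bounded in $L^2(Q')$, and the tangential trace is bounded in $L^2(\partial Q')$. By Costabel's theorem \cite[Thm.~2]{Cos}, such fields are bounded in $H^{1/2}(Q')$. Hence a subsequence converges in $L^2$ to a field $u\ne0$ with $A(D)u=\omega u$ and $E_\parallel=0$ on every $P$.

If $\omega=0$, then $H$ is constant, and it vanishes by \eqref{eq:sym}. In each $Q'$ the field $E$ is the gradient of a harmonic function that is constant on $\partial Q'$. So $E=0$ as well, a contradiction.

If $\omega\ne0$, the frequencies of $u$ form a nonempty finite subset of the sphere $|\xi|=\omega$, which is invariant under the $S_i$. Let $\xi$ be one of them, with $\xi\cdot n_P\ne0$. Since $0\ne\hat E(\xi)\perp\xi$, we have $\hat E_\parallel(\xi)\neq0$. By \eqref{eq:trace} this coefficient is cancelled by another frequency on the same $P$-line, which can only be $R_P\xi$. If $\xi\cdot n_P=0$, then $R_P\xi=\xi$. So the finite set is $\Gamma$-invariant, which contradicts density.
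\end{proof}

\subsection*{Estimates away from the sphere}
Write $\Op(b)=b(D/\omega)$ and $d(\theta)=\min\{1,\bigl||\theta|-1\bigr|\}$. The eigenvalues of $A(\xi)$ and \eqref{eq:h} give
\begin{equation}\label{eq:ell}
d(\xi/\omega)\,|\hat u(\xi)|\le\omega^{-1}|\hat h(\xi)|.
\end{equation}
If $U\subset L^*$ meets each $P$-line at most $N$ times for every $P\in\cP$, then
\begin{equation}\label{eq:count}
\sum_{\xi\in U}|\hat h(\xi)|^2\lesssim N\eta^2.
\end{equation}
We call a trigonometric polynomial \emph{negligible} if its frequencies are $O(\omega)$ and its norm is $O(\eta\omega^{-1/2})$. Its trace on every $P_s$ is then $O(\eta)$, by \eqref{eq:trace} and the Cauchy--Schwarz inequality. By \eqref{eq:ell} and \eqref{eq:count}, $\Op(b)u$ is negligible if $b$ has bounded support and $|b|\lesssim d$.

Along a subsequence, the measures $\sum_{|\xi|\le4\omega}|\hat u(\xi)|^2\delta_{\xi/\omega}$ converge weakly to a measure $m$. By the last remark, $m$ is supported in the unit sphere $\mathbb S^2$. It is invariant under the $S_i$.

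We claim that $m\neq0$. Testing \eqref{eq:harm} with $E$ gives $\omega(\|E\|^2-\|H\|^2)=O(\eta)$, so both squared norms tend to $1/2$. Since $\Div H=0$, we have $|\xi||\hat H|\le\omega|\hat E|+|\hat h|$. On each line, the sum of $|\xi|^{-2}$ over $|\xi|>4\omega$ is $O(1/\omega)$. So the part of $H$ with frequencies $|\xi|>4\omega$ has norm at most $\frac14\|E\|+o(1)$. It follows that $m(\mathbb S^2)\ge1/4$.

\begin{lem}\label{lem:tan}
Let $P\in\cP$. Let $b(\theta)$ and $\tau(\theta')$ be bounded functions that vanish for $|\theta'|>2$ and satisfy $|b(\theta)-\tau(\theta')|\lesssim d(\theta)$. Then $\|(\Op(b)E)_\parallel\|_P\lesssim\eta$.
\end{lem}
\begin{proof}
The multiplier $\Op(\tau)$ acts boundedly on the trace. By \eqref{eq:Epar} we may therefore assume $\tau=0$. The frequencies with $|\xi|\le4\omega$ then give a negligible field.

The remaining frequencies lie in $U=\{|\xi|>4\omega,\ |\xi'|\le2\omega\}$, where $|\xi\cdot n|\ge3\omega$. The magnetic component of \eqref{eq:h} has no surface term. Hence \eqref{eq:curl} gives $|\xi\cdot n||\hat E_\parallel|\lesssim\omega|\hat u|+|\hat f|$ on $U$. The Cauchy--Schwarz inequality on each $P$-line bounds the squared trace by a constant times
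\[
\omega\sum_{\xi\in U}|\hat u(\xi)|^2+\omega^{-1}\eta^2.
\]
It remains to show that the sum is $O(\eta^2/\omega)$.

On $U$ the matrix $(A(\xi)-\omega)^{-1}$ has norm $1/\omega$. This settles the contribution of $f$. It also settles that of a plane not parallel to $P$, whose lines meet $U$ only $O(\omega)$ times. If the plane is parallel to $P$, its current has Fourier coefficients $j\perp n$. The component of $(j,0)$ in $\ker A(\xi)$ has length $|j\cdot\xi'|/|\xi|\le2\omega|j|/|\xi|$. Therefore $|(A(\xi)-\omega)^{-1}(j,0)|\lesssim|j|/|\xi|$. The squares of these bounds add up to $O(|j|^2/\omega)$ on each line.
\end{proof}

\subsection*{Energy flux}
Fix $\theta_0\in\mathbb S^2$. A plane $P\in\cP$ is \emph{glancing} at $\theta_0$ if $n_P\cdot\theta_0=0$, and \emph{transversal} otherwise. Let $W\ni\theta_0$ be a subspace that is contained in $n_P^\perp$ for every glancing $P$. We write $\theta=\theta_W+\theta_\perp$ with $\theta_W\in W$ and $\theta_\perp\perp W$.

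Choose $\varepsilon\in(0,1/10)$ and $c>0$ so small that, for every transversal $P$,
\[
|\theta\cdot n_P|\ge c,\qquad|\theta'|\le1-c\qquad\text{on the ball } B=B(\theta_0,4\varepsilon).
\]
Let $0<r\le\min\{\varepsilon^2,c\varepsilon\}/4$. A symbol is \emph{admissible at $\theta_0$} if it has the form
\[
\chi(\theta)=\chi_0(\theta_W)\,\zeta(\theta_\perp).
\]
Here $\chi_0$ and $\zeta$ are real and smooth, $\chi_0$ is supported in $|\theta_W-\theta_0|<r$, and $\zeta$ equals $1$ for $|\theta_\perp|\le2\varepsilon$ and $0$ for $|\theta_\perp|\ge3\varepsilon$. The choice of $r$ has two consequences.
\begin{enumerate}[label=(A\arabic*)]
\item If $\chi_0(\theta_W)\ne0$ and $|\theta_\perp|\ge\varepsilon$, then $|\theta|^2\ge1+\varepsilon^2/2$, so $d(\theta)\gtrsim1$.
\item If $P$ is transversal and two points of the support of $\chi$ differ by a multiple of $n_P$, then their distance is at most $\varepsilon/2$. To see this, take the inner product of their difference with $\theta_0$.
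\end{enumerate}

Let $P$ be transversal and let $\ell$ be a $P$-line with $|\xi'|\le(1-c)\omega$. We denote by $\theta_\ell$ the unit vector with $\theta_\ell'=\xi'/\omega$ that lies on the same side of $n^\perp$ as $\theta_0$. For $\xi\in\ell\cap\omega B$, factoring $|\xi|^2-\omega^2$ gives
\begin{equation}\label{eq:root}
|\xi-\omega\theta_\ell|\lesssim\bigl||\xi|-\omega\bigr|.
\end{equation}
Let $\Pi_\ell$ be the orthogonal projection onto
\[
\ker(A(\theta_\ell)-1)=\{(e,\theta_\ell\times e)\mid e\perp\theta_\ell\}.
\]
For $w=(e,\theta_\ell\times e)$ in this space, one computes
\begin{equation}\label{eq:pol}
\langle A(n)w,w\rangle=(\theta_\ell\cdot n)|w|^2,\qquad|w|^2=2|e_\parallel|^2+\frac{2|\theta_\ell'\cdot e_\parallel|^2}{1-|\theta_\ell'|^2}.
\end{equation}

\begin{lem}\label{lem:flux}
Let $\chi$ be admissible at $\theta_0$ and $v=\Op(\chi)u$. For every transversal plane $P$ we have
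\begin{gather}
\sup_s\sum_\ell|(1-\Pi_\ell)v_\ell(s)|^2\lesssim\eta^2,\label{eq:f1}\\
\sup_s\|v\|_{P_s}\lesssim\|v\|+\eta,\label{eq:f2}\\
\sum_\ell|\theta_\ell\cdot n|\,|v_\ell|^2\to\int\chi^2\,|\theta\cdot n|\,dm.\label{eq:f3}
\end{gather}
If no plane is glancing at $\theta_0$, then \eqref{eq:f2} holds for every solution of \eqref{eq:h}, without assuming \eqref{eq:Epar}.
\end{lem}
\begin{proof}
1) For $\xi\in\ell\cap\omega B$, the estimates \eqref{eq:root} and \eqref{eq:ell} yield
\[
\omega|(1-\Pi_\ell)\hat u(\xi)|\le|(A(\omega\theta_\ell)-\omega)\hat u(\xi)|\le|\hat h(\xi)|+|\xi-\omega\theta_\ell|\,|\hat u(\xi)|\lesssim|\hat h(\xi)|.
\]
So the field with coefficients $(1-\Pi_\ell)\hat v(\xi)$ is negligible, which proves \eqref{eq:f1}.

Let $X$ be the supremum of $\|v\|_{P_s}$ over all $s$ and all transversal $P$. It is finite because $v$ is a trigonometric polynomial. By \eqref{eq:f1} and \eqref{eq:pol}, the flux through $P_s$ satisfies
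\begin{equation}\label{eq:Phi}
\Phi(s):=\int_{P_s}\langle A(n)v,v\rangle=\sum_\ell(\theta_\ell\cdot n)|v_\ell(s)|^2+O(\eta X+\eta^2).
\end{equation}

2) We claim that
\begin{equation}\label{eq:TV}
\int_0^{2\pi}|\Phi'(s)|\,ds\lesssim\eta(\|v\|+X+\eta).
\end{equation}
Let $\beta$ be a real periodic function with $|\beta|\le1$. We regard it as the function on $\T$ that equals $\beta(s)$ on $P_s$. The vector field with components $\langle A(e_k)v,v\rangle$ has divergence $-2\operatorname{Im}\langle\Op(\chi)h,v\rangle$. Hence
\[
\frac{|\kappa|}{2\pi}\int_0^{2\pi}\beta\,\Phi'\,ds=-2\operatorname{Im}(\Op(\chi)h,\beta v).
\]
By (A2), $\Phi$ is a trigonometric polynomial of degree at most $\varepsilon\omega/(2|\kappa|)$. So we can replace $\beta$ by a de la Vall\'ee Poussin mean without changing the left-hand side. We may thus assume that $|\beta|\le3$ and that $\beta$, as a function on $\T$, has frequencies $|\xi|\le\varepsilon\omega$. We now estimate the terms of $h$ separately.

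The term $f$ contributes $O(\eta\|v\|)$.

A transversal plane $P'$ contributes $\int_{P'}\langle J_{P'},\Op(\chi)(\beta v^E)\rangle$. This is $O(\eta X)$, because $\Op(\chi)$ is a convolution with a kernel whose $L^1$-norm does not depend on $\omega$.

Now let $P'$ be glancing. Split $v=v_1+v_2$, where $v_1$ contains the frequencies with $|\xi_\perp|\le\varepsilon\omega$. By (A1), $v_2$ is negligible. Since $\|\Op(\chi)(J_{P'}\delta_{P'})\|\lesssim\eta\omega^{1/2}$, it contributes $O(\eta^2)$. The frequencies of $\beta v_1$ satisfy $|\xi_\perp|\le2\varepsilon\omega$, and there $\zeta=1$. So $v_1$ contributes
\[
\int_{P'}\bigl\langle J_{P'},\,\chi_0(D_W/\omega)(\beta v_1^E)\bigr\rangle.
\]
As $W\subset n_{P'}^\perp$, the operator $\chi_0(D_W/\omega)$ acts on traces on $P'$ as a bounded Fourier multiplier. Since $J_{P'}$ is tangential, the integral is $O(\eta\|(v_1^E)_\parallel\|_{P'})$. We apply Lemma~\ref{lem:tan} on $P'$ with
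\[
b=\chi_0(\theta_W)\,1_{\{|\theta_\perp|\le\varepsilon\}},\qquad\tau=\chi_0(\theta_W)\,1_{\{|\theta'|\le2\}}.
\]
Its hypothesis holds by (A1), and it gives $\|(v_1^E)_\parallel\|_{P'}\lesssim\eta$. This is the only use of \eqref{eq:Epar}. Taking the supremum over $\beta$ proves \eqref{eq:TV}.

3) The average of $\Phi$ has modulus at most $\|v\|^2$. The numbers $\theta_\ell\cdot n$ have one sign and are bounded away from zero. Thus \eqref{eq:Phi} and \eqref{eq:TV} give
\[
X^2\lesssim\|v\|^2+\eta(\|v\|+X+\eta),
\]
which is \eqref{eq:f2}. It then follows that the sum in \eqref{eq:Phi} at $s=0$ differs from its average over $s$ by $O(\eta)$. This average equals $\sum_\ell\sum_{\xi\in\ell}(\theta_\ell\cdot n)|\hat v(\xi)|^2$. Here $\theta_\ell$ is a continuous function of $\xi/\omega\in B$ that equals $\xi/\omega$ on $\mathbb S^2$. So \eqref{eq:f3} follows from the definition of $m$.
\end{proof}

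\subsection*{Reflection of directions}
Fix $P\in\cP$, put $R=R_P$, and let $\theta_0\cdot n\ne0$. Let $W=W(\theta_0)$ be the intersection of those planes $n_{P'}^\perp$ and $(Rn_{P'})^\perp$, $P'\in\cP$, that contain $\theta_0$. If there are none, we set $W=\R^3$. For small $\varepsilon$ and $r$, if $\chi$ is admissible at $\theta_0$ with this $W$, then $\chi\circ R$ is admissible at $R\theta_0$ with the subspace $RW$. We set
\[
v^+=\Op(\chi)u,\qquad v^-=\Op(\chi\circ R)u.
\]

\begin{lem}\label{lem:refl}
We have $\sum_\ell(|v_\ell^+|-|v_\ell^-|)^2\lesssim\eta^2$, where $\ell$ runs through the $P$-lines.
\end{lem}
\begin{proof}
On $\mathbb S^2$ the function $\chi+\chi\circ R$ depends only on $\theta'$, and it vanishes for $|\theta'|>1-c$. So it agrees there with a Lipschitz function $\tau(\theta')$ supported in $|\theta'|\le1-c$. The difference is Lipschitz and bounded, hence $O(d)$. Lemma~\ref{lem:tan} gives $\|(v^++v^-)^E_\parallel\|_P\lesssim\eta$.

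By \eqref{eq:f1} and \eqref{eq:pol}, $|v_\ell^\pm|$ equals a norm of $(v^\pm_\ell)^E_\parallel$ up to an error of size $O(\eta)$ in $\ell^2$. This norm depends only on $\theta_\ell'$, so it is the same for both signs. It is uniformly equivalent to the Euclidean norm. The triangle inequality yields the claim.
\end{proof}

\begin{lem}\label{lem:uniform}
The measure $m$ is a multiple of the surface measure of $\mathbb S^2$.
\end{lem}
\begin{proof}
Consider the signed measure $m'=|\theta\cdot n|(m-R_*m)$. Lemmas~\ref{lem:flux} and~\ref{lem:refl} give $\int\chi^2\,dm'=0$. By (A1), $\chi=\chi_0(\theta_W)$ on $\mathbb S^2$. Every test function on the ball $|\theta_W-\theta_0|<r$ in $W$ is a difference of two squares of test functions. So the image of $m'$ under the projection onto $W$ vanishes on this ball. A unit vector of $W$ has only itself as a preimage in $\mathbb S^2$. Hence the restriction of $m'$ to $\mathbb S^2\cap W\cap B(\theta_0,r)$ is zero.

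Only finitely many subspaces $W$ occur. For each of them, the set of all $\theta_0$ with $W(\theta_0)=W$ is covered by countably many such pieces. Therefore $m=R_*m$ away from $n^\perp$, and on $n^\perp$ the map $R$ is the identity. So $m$ is invariant under $\Gamma$, and by density under $O(3)$.
\end{proof}

\subsection*{Reflection of frequencies}
\begin{proof}[Proof of Proposition~\ref{prop:mean}]
For a bounded real function $\chi$, we spread the energy of each frequency over a small ball by setting
\[
\psi[\chi]=\sum_{|\xi|\le4\omega}\chi(\xi/\omega)^2\,|\hat u(\xi)|^2\,\frac{1_{B(\xi,\eta^{1/4})}}{|B(0,\eta^{1/4})|}\in L^1(\R^3).
\]
Fix $P$ and $R=R_P$. Let $\theta_0$ satisfy $W(\theta_0)=\R^3$, which means that no plane is glancing at $\theta_0$ or at $R\theta_0$. Let $\chi$ be admissible at $\theta_0$. We first show that
\begin{equation}\label{eq:L1}
\|\psi[\chi]\circ R-\psi[\chi\circ R]\|_{L^1}\to0.
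\end{equation}

Let $\Sigma$ be the set of $\xi\in L^*\cap\omega B$ with $\bigl||\xi|-\omega\bigr|\le\eta^{1/2}$, and let $u^\Sigma$ be the corresponding part of $u$. Along any line of any plane in $\cP$, the modulus $|\xi|$ is monotone within $\omega B$, with steps bounded from below. So each line meets $\Sigma$ at most once, and the sum of $\bigl||\xi|-\omega\bigr|^{-2}$ over its other points in $\omega B$ is $O(1/\eta)$. By \eqref{eq:ell},
\[
\|\Op(\chi)(u-u^\Sigma)\|\lesssim\eta^{1/2}.
\]
By \eqref{eq:count}, $\|(A(D)-\omega)u^\Sigma\|\lesssim\eta$. Hence $u-u^\Sigma$ solves an equation of the form \eqref{eq:h}, and the last part of Lemma~\ref{lem:flux} gives $\|\Op(\chi)(u-u^\Sigma)\|_P\to0$.

Let $\xi_\ell^+$ be the point of $\Sigma$ on the $P$-line $\ell$, and put $\alpha_\ell^+=|\hat v^+(\xi_\ell^+)|$. If there is no such point, put $\alpha_\ell^+=0$. We have shown that $\sum_\ell(|v^+_\ell|-\alpha_\ell^+)^2\to0$. The same holds for the analogous quantities $\xi_\ell^-$ and $\alpha_\ell^-$ at $R\theta_0$. Lemma~\ref{lem:refl} and the Cauchy--Schwarz inequality now imply
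\[
\sum_\ell\bigl|(\alpha_\ell^+)^2-(\alpha_\ell^-)^2\bigr|\to0.
\]
When both points exist, \eqref{eq:root} gives $|R\xi_\ell^+-\xi_\ell^-|\lesssim\eta^{1/2}$. This is small compared with the radius $\eta^{1/4}$. The frequencies outside the two shells carry total mass $o(1)$. This proves \eqref{eq:L1}.

The directions with $W(\theta_0)\ne\R^3$ lie on finitely many great circles. By Lemma~\ref{lem:uniform} they form an $m$-null set. So there are finitely many symbols $\chi_k$ as above with $\sum\chi_k^2\le1$ and with $\int(1-\sum\chi_k^2)\,dm$ as small as we wish. Adding \eqref{eq:L1} over $k$, we conclude that $\psi=\psi[1]$ satisfies $\|\psi\circ R_P-\psi\|_{L^1}\to0$ for every $P$. Also $\psi\circ S_i=\psi$.

The mass of $\psi$ tends to $m(\mathbb S^2)>0$, and its mass in the unit ball tends to zero. Moreover, $\psi$ is supported within distance $\eta^{1/4}$ of $L^*$. The limit of $\int\phi\,\psi/\int\psi$ along a free ultrafilter thus defines the required mean $\fm(\phi)$.
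\end{proof}

\section{Invariant means}\label{sec:means}

\begin{prop}\label{prop:nomean}
If $\Gamma$ is dense, there is no $\Gamma$-invariant mean $\fm$ on $\{|\xi|\ge1\}$ with $\fm(\dist(\cdot,L^*))=0$.
\end{prop}

We shall construct a number $0<|p|\le1/2$ and a function $N$ that measures how far the $\Gamma$-images of $\xi$ are from the lattice. Under any invariant mean with $\fm(N)=0$, multiplication by $p$ halves $N$. But repeated multiplication by $p$ leads to frequencies of size one, where $N$ is not small.

\subsection*{An invariant module}
By density, $\Gamma$ contains a conjugate $R$ of $S_1$ whose unit normal $n$ has three nonzero components and makes an angle less than $\pi/5$ with $e_1$. The group $\Gamma_0$ generated by $S_1,S_2,S_3,R$ has no invariant line, and the rotation $RS_1$ has order greater than five. By the dichotomy stated after Theorem~\ref{thm:main}, $\Gamma_0$ is dense as well. We put
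\[
t_i=4n_i^2-2\in(-2,2),\qquad Z=\Z[t_1,t_2,t_3]\subset\R.
\]
Note that $t_1+t_2+t_3=-2$.

The vector $y=a_1e_1/\pi$ satisfies $y\cdot L^*\subset\Z$. Let $\lambda_0=(1-R)y$, which is a nonzero multiple of $n$, and let $\lambda_i=(1-S_i)\lambda_0$. For $i,k\in\{1,2,3\}$ we have
\begin{equation}\label{eq:mat}
\begin{gathered}
R\lambda_0=-\lambda_0,\qquad R\lambda_i=\lambda_i-(t_i+2)\lambda_0,\qquad\lambda_1+\lambda_2+\lambda_3=2\lambda_0,\\
S_i\lambda_0=\lambda_0-\lambda_i,\qquad S_i\lambda_k=(1-2\delta_{ik})\lambda_k.
\end{gathered}
\end{equation}
So the free $Z$-module $\Lambda=Z\lambda_0\oplus Z\lambda_1\oplus Z\lambda_2$ is $\Gamma_0$-invariant. Since $(t_i+2)g\lambda_0=g(1-R)(1-S_i)\lambda_0$, the additive group generated by $\Gamma_0\lambda_0$ is a $Z$-module, and hence equals $\Lambda$. In particular, every element of $\Lambda$ is an integer combination of vectors $gy$ with $g\in\Gamma_0$.

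The map $g_i=RS_i$ rotates the plane $Y_i$ spanned by $\lambda_0$ and $\lambda_i$. By \eqref{eq:mat} it satisfies $g_i^2-t_ig_i+1=0$ there. We adjoin the eigenvalues formally and set
\[
\tilde Z=Z[z_1,z_2,z_3]/(z_i^2-t_iz_i+1\mid i=1,2,3),\qquad\tilde\Lambda=\tilde Z\otimes_Z\Lambda.
\]
The ring $\tilde Z$ is free over $Z$ with basis $z^\alpha$, $\alpha\in\{0,1\}^3$. It is generated by the $z_i^{\pm1}$, as $t_i=z_i+z_i^{-1}$. Let $\pr\colon\tilde\Lambda\to\Lambda$ be the coefficient of $z^0$. This map is $Z$-linear and commutes with $\Gamma_0$. The vectors $\lambda_i^\pm=(g_i-z_i^{\mp1})\lambda_i$ satisfy
\begin{equation}\label{eq:eig}
g_i\lambda_i^\pm=z_i^{\pm1}\lambda_i^\pm.
\end{equation}

\begin{lem}\label{lem:Delta}
There is $\Delta\in Z\setminus\{0\}$ with the following property. If a $\tilde Z$-submodule of $\tilde\Lambda$ contains, for some $i$ and every $\gamma\in\Gamma_0$, one of the two vectors $\gamma\lambda_i^\pm$, then it contains $\Delta\tilde\Lambda$.
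\end{lem}
\begin{proof}
Fix $i$. As $|t_i|<2$, we can identify $Z[z_i]$ with a subring of $\mathbb C$. Then $\lambda_i^\pm$ are complex conjugate vectors whose real and imaginary parts span $Y_i$. They lie on the cone $\lambda\cdot\lambda=0$, by \eqref{eq:eig} and $z_i^2\ne1$.

Choose $\gamma_1,\gamma_2,\gamma_3\in\Gamma_0$ such that the planes $\gamma_kY_i$ are distinct. For each choice of signs, the vectors $\gamma_k\lambda_i^\pm$, $k=1,2,3$, define three distinct points of a nondegenerate conic. Hence they are linearly independent, and their determinant in the basis $\lambda_0,\lambda_1,\lambda_2$ is a nonzero element of $Z[z_i]$. Reversing all signs conjugates the determinant. So the product over the eight choices of signs lies in $Z\setminus\{0\}$. Let $\Delta$ be the product of these three numbers for $i=1,2,3$. Cramer's rule gives the claim.
\end{proof}

For $\alpha\in\Z^3$ we write $|\alpha|=|\alpha_1|+|\alpha_2|+|\alpha_3|$.

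\begin{lem}\label{lem:p}
There are $K>1$, a nonzero $p\in\Delta Z$, and finitely many rational numbers $c_\alpha$ such that
\[
p=\sum_\alpha c_\alpha z^\alpha\quad\text{in }\tilde Z\otimes\mathbb Q,\qquad\sum_\alpha|c_\alpha|K^{|\alpha|}\le\tfrac12.
\]
In particular, $|p|\le1/2$.
\end{lem}
\begin{proof}
The group $\Gamma_0\cap SO(3)$ is dense in $SO(3)$, so it is not virtually solvable. By the Tits alternative \cite{Tit}, it contains two rotations $a,b$ that generate a free group of rank two. We write them as words in $S_1,S_2,S_3,R$. By Thom's theorem \cite{Tho}, there is a nontrivial element $w$ of the free group on two letters with $\|1-w(a',b')\|\le1/6$ for all $a',b'\in U(3)$.

By \eqref{eq:mat}, $3-\operatorname{tr}w(a,b)=p_0(t)$ for a polynomial $p_0\in\Z[T_1,T_2,T_3]$. We have $p_0(t)\ne0$, since $w(a,b)$ is a nontrivial rotation. The formulas \eqref{eq:mat} remain valid when $n$ is replaced by any unit vector with nonzero components. By continuity,
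\[
|p_0|\le\tfrac12\quad\text{on }\{T\in[-2,2]^3\mid q(T)=0\},\qquad q(T)=T_1+T_2+T_3+2.
\]
As $|q|\le8$ on $[-2,2]^3$, the polynomial $p_1=p_0\,(1-q^2/64)^k$ is bounded by $3/4$ on this whole cube if $k$ is large. Also $p_1(t)=p_0(t)$.

Write $\Delta$ as an integer polynomial in $t$, and substitute $T_i=z_i+z_i^{-1}$ into $p_1^j\Delta$. We obtain a Laurent polynomial with rational coefficients and degree $O(j)$, which is $O((3/4)^j)$ on the torus $|z_i|=1$. The moduli of its coefficients add up to $O(j^3(3/4)^j)$. We fix $j$ such that this sum is less than $1/2$, and then choose $K$ close to $1$. The number $p=p_0(t)^j\Delta$ has the asserted representation. Sending each $z_i$ to a root of $z^2-t_iz+1$, which has modulus one, gives $|p|\le1/2$.
\end{proof}

\subsection*{Contraction}
Let $\{x\}\in(-1/2,1/2]$ be the residue of $x\in\R$ modulo one. For $\xi\ne0$ and $\lambda\in\tilde\Lambda$ we define
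\[
\rho_\xi(\lambda)=\sup_{\alpha\in\Z^3}K^{-|\alpha|}\bigl|\{\xi\cdot\pr(z^\alpha\lambda)\}\bigr|,\qquad N(\xi)=\max_{k=0,1,2}\rho_\xi(\lambda_k)\le\tfrac12.
\]
The function $\rho_\xi$ is even and subadditive, and $\rho_\xi(z^\alpha\lambda)\le K^{|\alpha|}\rho_\xi(\lambda)$. Hence $\rho_\xi(x\lambda)\le C_x\rho_\xi(\lambda)$ for $x\in\tilde Z$. Moreover, $\rho_{g\xi}(g\lambda)=\rho_\xi(\lambda)$ for $g\in\Gamma_0$, and $\rho_{p\xi}(\lambda)=\rho_\xi(p\lambda)$. It follows that
\begin{equation}\label{eq:N}
\rho_\xi(\lambda)\le C_\lambda N(\xi),\qquad C_g^{-1}N(\xi)\le N(g\xi)\le C_gN(\xi),\qquad N(p\xi)\le C_pN(\xi).
\end{equation}
Looking only at $\alpha=0$, we find $r_0\in(0,1)$ with
\begin{equation}\label{eq:small}
N(\xi)\gtrsim|\xi|\qquad\text{for }|\xi|\le r_0.
\end{equation}
Applying this to $p^j\xi$ for large $j$ and using \eqref{eq:N}, we see that $N(\xi)>0$ for all $\xi\ne0$.

\begin{lem}\label{lem:contr}
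Let $\fm$ be a $\Gamma_0$-invariant mean on $\R^3\setminus\{0\}$ with $\fm(N)=0$. Then the positive part of $N(p\xi)/N(\xi)-\frac12$ has mean zero.
\end{lem}
\begin{proof}
Let $\Omega$ be the Gelfand spectrum of the algebra of bounded Borel functions on $\R^3\setminus\{0\}$. These functions become the continuous functions on the compact space $\Omega$. Identities and inequalities among finitely many of them, including maxima, are preserved. The mean becomes a $\Gamma_0$-invariant Radon probability measure, and $N=0$ almost everywhere on $\Omega$.

For $\lambda\in\tilde\Lambda$, consider the functions
\[
r(\lambda)=\frac{\rho_\xi(\lambda)}{N(\xi)},\qquad s(\lambda)=\frac{\{\xi\cdot\pr\lambda\}}{N(\xi)},
\]
which are bounded by \eqref{eq:N}. For $j\ge1$, define $r_j^{i,\pm}(\lambda)$ like $r(\lambda)$, but with the supremum restricted to $\pm\alpha_i\ge j$. These functions decrease in $j$. Let $r^{i,\pm}(\lambda)$ be their pointwise limit on $\Omega$. Splitting the supremum at $\max_i|\alpha_i|=j$ and letting $j\to\infty$, we get on $\Omega$
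\begin{equation}\label{eq:split}
r(\lambda)=\max\Bigl\{\sup_\alpha K^{-|\alpha|}|s(z^\alpha\lambda)|,\ \max_{i,\pm}r^{i,\pm}(\lambda)\Bigr\}.
\end{equation}

1) By \eqref{eq:N}, we have $s(\lambda+\lambda')=s(\lambda)+s(\lambda')$ at every $\xi$ for which $N(\xi)$ is smaller than a constant depending on $\lambda$ and $\lambda'$. So $s$ is additive at each point of $\Omega$ with $N=0$. At such a point, Lemma~\ref{lem:p} gives, after clearing denominators,
\[
K^{-|\alpha|}|s(z^\alpha p\lambda)|\le K^{-|\alpha|}\sum_{\alpha'}|c_{\alpha'}|\,|s(z^{\alpha+\alpha'}\lambda)|\le\sum_{\alpha'}|c_{\alpha'}|K^{|\alpha'|}r(\lambda)\le\tfrac12r(\lambda).
\]

2) Let $r'=r^{i,+}$. The case $r^{i,-}$ is the same, with $z_i$ replaced by $z_i^{-1}$. Shifting $\alpha$ shows that
\[
r_j^{i,+}(z_i\lambda)=Kr^{i,+}_{j+1}(\lambda),\qquad r_j^{i,+}(z_k^{\pm1}\lambda)\le Kr_j^{i,+}(\lambda)\quad(k\neq i).
\]
Therefore $r'(z_i^{\pm1}\lambda)=K^{\pm1}r'(\lambda)$. Since $r'$ is also even and subadditive, its zero set at each point of $\Omega$ is a $\tilde Z$-submodule of $\tilde\Lambda$.

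For $g\in\Gamma_0$ and $x\in\Omega$, the value of $r'(g\lambda)$ at $gx$ equals the value of $r'(\lambda)$ at $x$, multiplied by a positive factor that does not depend on $\lambda$. This factor is the extension of $N(\xi)/N(g\xi)$. By \eqref{eq:eig}, the Borel set on which $r'(\lambda_i^+)$ and $r'(\lambda_i^-)$ are both positive is thus invariant under $g_i$. On this set, the action of $g_i$ multiplies their quotient by $K^{-2}$. The set is therefore the disjoint union of the translates of one Borel set under all powers of $g_i$. So it is a null set.

By invariance of the measure, almost everywhere and for every $\gamma\in\Gamma_0$, one of $r'(\gamma\lambda_i^\pm)$ vanishes. As $p\in\Delta Z$, Lemma~\ref{lem:Delta} shows that $r'(p\lambda)=0$ for all $\lambda$, almost everywhere.

Inserting both steps into \eqref{eq:split} gives $r(p\lambda)\le r(\lambda)/2$ almost everywhere. The claim follows, because $\max_kr(\lambda_k)=1$ and $\max_kr(p\lambda_k)=N(p\xi)/N(\xi)$.
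\end{proof}

\subsection*{Descent}
\begin{proof}[Proof of Proposition~\ref{prop:nomean}]
Suppose that $\fm$ exists. By invariance, $|\{\xi\cdot gy\}|$ has mean zero for all $g\in\Gamma_0$. So the same is true of $|\{\xi\cdot\lambda\}|$ for all $\lambda\in\Lambda$. The terms with $|\alpha|\ge j$ in $N$ are at most $K^{-j}$, and only finitely many terms remain. Hence $\fm(N)=0$.

For $|\xi|\ge1$, let $j_*=j_*(\xi)$ be the first integer $j$ with $|p^j\xi|\le r_0$. It depends only on $|\xi|$, and $N(p^{j_*}\xi)\gtrsim1$ by \eqref{eq:small}. For $0<\beta<1$ and $0\le j\le j_*$, we define
\[
G_j(\xi)=(4/3)^jN(p^j\xi),\qquad w_j(\xi)=\frac{G_j(\xi)^{-\beta}}{\sum_{k=0}^{j_*}G_k(\xi)^{-\beta}}.
\]
These weights give a new mean on $\R^3\setminus\{0\}$,
\[
\fm_\beta(\phi)=\fm\Bigl(\sum_{j=0}^{j_*}w_j(\xi)\,\phi(p^j\xi)\Bigr).
\]
It has three properties.

First, \eqref{eq:N} implies $C_g^{-2\beta}\le w_j(g\xi)/w_j(\xi)\le C_g^{2\beta}$. Since $p$ is a scalar and $\fm$ is invariant, we obtain
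\[
|\fm_\beta(\phi\circ g)-\fm_\beta(\phi)|\le(C_g^{2\beta}-1)\sup|\phi|,\qquad g\in\Gamma_0.
\]

Second, the denominator of $w_j$ is at least $N(\xi)^{-\beta}$, and $N\le N^\beta$. Hence
\[
\sum_{j=0}^{j_*}w_j(\xi)N(p^j\xi)\le N(\xi)^\beta\sum_{j\ge0}(3/4)^{j\beta}.
\]
Thus $\fm_\beta(N)=0$. As $N(p^{j_*}\xi)\gtrsim1$, we also get $\fm(w_{j_*})=0$.

Third, consider the bounded function
\[
\Psi(\xi)=\max\Bigl\{\log\frac{4N(p\xi)}{3N(\xi)},\,-1\Bigr\}.
\]
For $j<j_*$ we have $w_{j+1}/w_j=(G_{j+1}/G_j)^{-\beta}\ge1-\beta\Psi(p^j\xi)$. Summing over $j$ gives
\[
\sum_{j<j_*}w_j(\xi)\bigl(1-\beta\Psi(p^j\xi)\bigr)\le1.
\]
We apply $\fm$ and use $\fm(w_{j_*})=0$ to conclude that $\fm_\beta(\Psi)\ge0$.

Let $\fm_0$ be a weak-$*$ cluster point of $\fm_\beta$ as $\beta\to0$. It is $\Gamma_0$-invariant, with $\fm_0(N)=0$ and $\fm_0(\Psi)\ge0$. But Lemma~\ref{lem:contr} yields $\fm_0(\Psi)\le\log(2/3)<0$, a contradiction.
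\end{proof}

Propositions~\ref{prop:mean} and~\ref{prop:nomean} together prove (b)$\Rightarrow$(c). This completes the proof of Theorem~\ref{thm:main}.

\end{document}
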